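\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp limits on photon bunching in Fluorescence Resonance Energy Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact limits on the photon statistics of two dyes coupled by fluorescence resonance energy transfer (FRET) at a rate $\Gamma_F(t)$ that is an arbitrary stationary process. If the donor lifetime does not exceed the acceptor lifetime, the acceptor autocorrelation obeys $g^{(2)}(\tau)\le\av{\Gamma_F^2}/\av{\Gamma_F}^2$ at every delay and laser power, with or without singlet-singlet annihilation. The bound is sharp, and the condition on the lifetimes cannot be relaxed. Without annihilation we extend it to all orders and all lifetimes. A second sharp inequality converts the decay of the bunching peak into a minimum speed of the fluctuations. Neither a model of the molecular motion nor a separation of timescales is assumed.
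\end{abstract}
\maketitle

Fluorescence Resonance Energy Transfer (FRET) is a standard means of measuring distances within single biomolecules \cite{Forster,Deniz}, and correlations between the emitted photons extend it to motion on nanosecond timescales \cite{Haas,Nettels07}. Berglund, Doherty and Mabuchi \cite{BDM} observed bunching of the acceptor photons from dye pairs on DNA. They showed by simulation that a transfer rate jumping between two values could explain it, and very similar curves were later obtained from Ornstein-Uhlenbeck noise \cite{Ariunbold}. Photon statistics can now be calculated for any specified Markov model of the motion \cite{Wang,GS05}. Fluctuations of the transfer efficiency can also be extracted directly, provided that the motion is slow compared with the optical cycle \cite{GNSS,GS12,Terterov}, an assumption that is difficult to verify from the data \cite{Nuesch}. In this Letter, we determine what bunching implies when neither a model nor slowness is assumed. We prove that its height and its decay set lower bounds on the size and the speed of the rate fluctuations, and that these bounds cannot be improved.

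The dye pair has four states, $00$, $10$, $01$ and $11$, where the first digit refers to the donor and $1$ denotes an excited dye. As in Ref.~\cite{BDM}, the laser excites the donor at rate $\Gamma_L>0$ and the acceptor at rate $f\Gamma_L$, with $0\le f\le1$. The donor and acceptor decay at rates $\Gamma_1,\Gamma_2>0$. Transfer takes $10$ to $01$ at a rate $\Gamma_F(t)\propto\kappa^2/R^6$, set by the orientation factor $\kappa^2$ and the separation $R$. Transfer is blocked in the state $11$, which matters under strong excitation \cite{Camley}. We also allow singlet-singlet annihilation \cite{Nettels15}, which takes $11$ to $01$ at rate $\xi\Gamma_F(t)$ with any constant $\xi\ge0$. The model of Ref.~\cite{BDM} is the case $\xi=0$.

We take $\Gamma_F(t)\ge0$ to be a stationary process that is unaffected by the electronic state. Its mean is positive, and the moments that appear below are finite. It need not be Markovian, Gaussian, reversible, bounded or ergodic.

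The acceptor intensity $I$ has the normally ordered correlation functions
\begin{equation}
g^{(n)}(t_1,\dots,t_n)=\frac{\av{:I(t_1)\cdots I(t_n):}}{\av{I}^n},\qquad n\ge2,
\end{equation}
which do not depend on quantum yield or detection efficiency. We abbreviate $g(\tau)=g^{(2)}(0,\tau)$, and for a nonnegative random variable $N$ we write $m_n[N]=\av{N^n}/\av{N}^n$. We denote the mean number of transfers per unit time by $E\Gamma_L$, so that $E$ is the usual FRET efficiency at low power.

Our main result is
\begin{equation}\label{main}
g^{(n)}(t_1,\dots,t_n)\le r^n\,\frac{\av{\Gamma_F^n}}{\av{\Gamma_F}^n},
\qquad r=\max\left(1,\frac{\Gamma_2}{\Gamma_1}\right).
\end{equation}
It holds for every $n$ when $\xi=0$, and for every $\xi$ when $n=2$. For $\Gamma_1\ge\Gamma_2$, which includes the parameters simulated in Ref.~\cite{BDM}, the prefactor is one. A constant rate then gives no bunching at all, and $g(\tau)-1$ is a lower bound on the relative variance of $\Gamma_F$. For $\Gamma_1\ge\Gamma_2$ and $\xi=0$ we obtain the refinement
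\begin{equation}\label{refined}
g(\tau)-1\le\left(\frac{E}{E+f}\right)^2\frac{{\rm Var}\,\Gamma_F}{\av{\Gamma_F}^2}.
\end{equation}
The speed of the fluctuations is constrained as well. For $\Gamma_1\ge\Gamma_2$, any $\xi$, and any two delays $\tau,\Delta>0$,
\begin{equation}\label{speed}
\big\langle[\Gamma_F(\Delta)-\Gamma_F(0)]^2\big\rangle\ge
2\Gamma_*^2\,\big[(1-\epsilon)\,g(\tau)-g(\Delta)\big],
\end{equation}
where
\[
\Gamma_*=\frac{(\Gamma_1+\Gamma_L)(E+f)}{\max(1,\xi)},\qquad
\epsilon=(1+\Gamma_2\Delta)\,e^{-\Gamma_2\Delta}.
\]

The closest earlier result that we know concerns chemical networks with constant first-order rates. Anderson {\it et al.}\ \cite{Anderson} used a positive response kernel and the Cauchy-Schwarz inequality to show that a fluctuating input flux has a larger relative variance than any concentration it feeds. We use the same idea in one step. Here, however, the noise multiplies the populations, so the kernel is itself random and correlated with the input. In addition, each detected photon changes the state of the emitter. We handle these features with two standard tools, conditioning on the history of the environment \cite{Hilfinger} and comparison of monotone Markov chains \cite{Keilson}.

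The derivation starts from the rate equations for a fixed history $k(t)=\Gamma_F(t)$. Put
\[
a=\Gamma_L,\quad b=f\Gamma_L,\quad \alpha=a+\Gamma_1,\quad \beta=b+\Gamma_2,\quad p=a/\alpha .
\]
Let $x$ be the probability that at least one dye is excited, $y$ that the acceptor is excited, and $z$ that both are. The states $10$ and $01$ then have populations $x-y$ and $y-z$, and $v=(x,y,z)^T$ obeys
\begin{equation}\label{rate}
\dot v=A(k)v+S,\qquad
A(k)=\begin{pmatrix}
-(\alpha+b)&\Gamma_1-\Gamma_2&\Gamma_2\\
k&-(\beta+k)&0\\
b&a-b&-(\alpha+\Gamma_2+\xi k)
\end{pmatrix},\qquad
S=\begin{pmatrix}a+b\\ b\\ 0\end{pmatrix}.
\end{equation}
From any initial state, the probability of being in $00$ a fixed time later has a positive lower bound that is independent of $k$. Initial conditions are therefore forgotten exponentially, uniformly over histories. From now on $v(t)$ denotes the solution started in the remote past, which is jointly stationary with $k(t)$. Averaging the second row of Eq.~(\ref{rate}) gives $\beta\av y=a(E+f)$.

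We use two positivity properties. First, a bounded function that satisfies $\dot F\ge-\lambda F$ at all times, with constant $\lambda>0$, is nonnegative, because $e^{\lambda t}F$ is nondecreasing and vanishes at $t=-\infty$. The same holds with time reversed. For example, the donor population $d=x-y+z$ obeys $\dot d\le a-\alpha d$, so that
\begin{equation}\label{donor}
x-y\le d\le p,\qquad z\le p .
\end{equation}
Second, for $\Gamma_1\ge\Gamma_2$ the off-diagonal elements of $A$ are nonnegative. The propagator $U(t,u)$ of the homogeneous equation then has nonnegative elements and preserves componentwise inequalities. In this case the vector $\omega=(1,1,p)^T$ satisfies
\begin{equation}\label{decay}
A\omega\le-\Gamma_2\omega,\qquad\text{and hence}\qquad U(t,u)\,\omega\le e^{-\Gamma_2(t-u)}\omega .
\end{equation}

We first bound the effect of photodetection. Let $\tilde v$ be the state conditioned on acceptor emissions at $t_1<t_2<\cdots$. It equals $v$ before $t_1$, follows Eq.~(\ref{rate}) between these times, and is reset to $(\tilde z/\tilde y,0,0)^T$ at each of them. Thus
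\[
g^{(n)}=\av{\tilde y(t_1^-)\cdots\tilde y(t_n^-)}/\av y^n ,
\]
where a history with a vanishing factor contributes zero. Introduce a comparison pair that has the same history $k(t)$ but acceptor decay rate $\gamma=\min(\Gamma_1,\Gamma_2)$. Its matrix $\hat A$ always has nonnegative off-diagonal elements. We call its stationary solution $V=(X,Y,Z)^T$, so that $V=v$ when $r=1$. Between resets,
\begin{equation}\label{compare}
\frac{d}{dt}(V-\tilde v)=\hat A\,(V-\tilde v)+(\Gamma_2-\gamma)\,(\tilde y-\tilde z,\ \tilde y,\ \tilde z)^T .
\end{equation}
The last term is nonnegative. Hence $v\le V$, and the inequality $\tilde v\le V$ persists between resets.

The inequality also survives a reset if $\Phi=X\tilde y-\tilde z$ is nonnegative at that moment. The rate equations give
\begin{gather*}
\dot X\ge(a+b)(1-X)-\Gamma_1X,\qquad
\dot{\tilde y}\ge b(1-\tilde y)-\Gamma_2\tilde y,\\
\dot{\tilde z}\le b(\tilde x-\tilde y)+a\tilde y-(\alpha+\Gamma_2)\tilde z,
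\end{gather*}
and therefore
\[
\dot\Phi\ge-(\alpha+\Gamma_2)\Phi+b\,[\,2\tilde y(1-X)+X-\tilde x\,].
\]
The bracket is nonnegative while $\tilde v\le V$, so $\Phi\ge0$ up to $t_1$. Immediately after each reset $\Phi=0$, and the argument repeats. By induction $\tilde y(t_i^-)\le Y(t_i)$ for all $i$. H\"older's inequality and stationarity now yield
\begin{equation}\label{holder}
g^{(n)}\le\av{Y^n}/\av y^n .
\end{equation}

We next bound the response of the acceptor population, assuming $\Gamma_1\ge\Gamma_2$. Write $U_j(t,u)\ge0$ for the $(2,j)$ element of the propagator. We need bounds on its integrals over each of the two times, valid for every history.

For the earlier time, take $\zeta=(1,1,(a+\beta)/\Gamma_2)^T$. Multiplication shows that $-A\zeta\ge(0,\beta,a+\beta)^T$ for all $k$. Since $\partial_uU=-UA$, we have $\int_{-\infty}^tU(t,u)(-A\zeta)\,du=\zeta$. The second component of this identity gives
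\begin{equation}\label{row}
\int_{-\infty}^t\big[\beta U_2(t,u)+(a+\beta)U_3(t,u)\big]\,du\le1 .
\end{equation}

For the later time, define $h_j(u)=\int_u^\infty U_j(t,u)\,dt$. These functions are nonnegative, and they are bounded by Eq.~(\ref{decay}). With a prime denoting $-d/du$, they obey
\begin{align*}
h_1'&=-(\alpha+b)h_1+kh_2+bh_3,\\
h_2'&=1+(\Gamma_1-\Gamma_2)h_1-(\beta+k)h_2+(a-b)h_3,\\
h_3'&=\Gamma_2h_1-(\alpha+\Gamma_2+\xi k)h_3 .
\end{align*}
Consider the combinations
\[
D=h_1-h_3,\qquad P=1-\beta(h_1+h_2),\qquad Q=1-\beta h_2-ah_3 .
\]
Setting $\mu=\Gamma_1-\Gamma_2+a\Gamma_2/\beta>0$ and using $\beta h_1=Q-P+ah_3$, we find
\begin{align*}
D'&=-(\alpha+\beta)D+k(h_2+\xi h_3),\\
P'&=-\beta P+a\beta D,\\
Q'&=-(\beta+\mu)Q+\mu P+\frac{b(a-\beta)^2}{\beta}\,h_3+k(\beta h_2+a\xi h_3).
\end{align*}
The unknown rate $k$ now appears only in nonnegative source terms. It follows in turn that $D$, $P$ and $Q$ are nonnegative. In particular $h_1\le1/\beta$, so $h_3'\le\Gamma_2/\beta-(a+\Gamma_2)h_3$, and $h_3\le\Gamma_2/[\beta(a+\Gamma_2)]\le1/(a+\beta)$. Altogether,
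\begin{equation}\label{column}
h_3\le h_1,\qquad \beta(h_1+h_2)\le1,\qquad \beta h_2+ah_3\le1,\qquad (a+\beta)h_3\le1 .
\end{equation}
These bounds control averages even though the kernel is correlated with the rate. Indeed, if $F(u)\ge0$ is jointly stationary with $k$, shifting both times by $-u$ gives
\begin{equation}\label{shift}
\Big\langle\int_{-\infty}^0U_j(0,u)F(u)\,du\Big\rangle=\av{h_j(0)F(0)} .
\end{equation}

Still assuming $\Gamma_1\ge\Gamma_2$, we compare $v$ with the steady state $v_c$ at a constant rate $c>0$, to be chosen below. Let $\theta=b/(\beta y_c)\in[0,1)$. By Eq.~(\ref{rate}), the transfer and annihilation fluxes in that state satisfy
\[
J=c(x_c-y_c)=(1-\theta)\beta y_c,\qquad
L=\xi cz_c\le ay_c+b=(a+\theta\beta)y_c .
\]
The difference $v-v_c$ evolves under $A(k)$ with the source $(k/c-1)(0,J,-L)^T$. Therefore, exactly,
\begin{equation}\label{kernel}
\frac{y(t)}{y_c}-1=\int_{-\infty}^tW(t,u)\left[\frac{k(u)}c-1\right]du,\qquad
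W=\frac{JU_2-LU_3}{y_c}.
\end{equation}
The kernel obeys
\[
|W|\le(1-\theta)(\beta U_2+aU_3)+\theta(a+\beta)U_3 .
\]
By Eqs.~(\ref{row}) and (\ref{column}), the right side integrates to at most one over either time.

Now let $\phi(s)=s^n-ns+n-1$. This function is convex and nonnegative for $s\ge0$, and it vanishes at $s=1$. If $\xi=0$ then $W\ge0$, and Jensen's inequality, with the missing weight placed at $s=1$, gives
\[
\phi\big(y(0)/y_c\big)\le\int_{-\infty}^0|W(0,u)|\;\phi\big(k(u)/c\big)\,du .
\]
If $n=2$ then $\phi(s)=(s-1)^2$, and the same inequality follows for any $\xi$ from Cauchy-Schwarz. Averaging with Eq.~(\ref{shift}), we obtain $\av{\phi(y/y_c)}\le\av{\phi(k/c)}$ in both cases. For any nonnegative $N$, differentiation shows that
\[
\min_{c>0}\av{\phi(N/c)}=(n-1)\big(1-m_n[N]^{-1/(n-1)}\big),
\]
which increases with $m_n[N]$. Choosing $c$ to minimize $\av{\phi(k/c)}$ thus proves
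\begin{equation}\label{moments}
m_n[y]\le m_n[k].
\end{equation}
Together with Eq.~(\ref{holder}), this establishes Eq.~(\ref{main}) for $r=1$.

To obtain Eq.~(\ref{refined}), put $q=b/\beta$ and note that $y\ge q$ and $J=\beta(y_c-q)$. For $\xi=0$, Eq.~(\ref{kernel}) therefore also holds with $(y-q)/(y_c-q)$ in place of $y/y_c$ and $\beta U_2$ in place of $W$. The same argument gives $m_2[y-q]\le m_2[k]$. Since $\av{y-q}/\av y=E/(E+f)$, the refinement follows from Eq.~(\ref{holder}).

For $r>1$ we apply Eqs.~(\ref{column})--(\ref{moments}) to the comparison pair. Integrating Eq.~(\ref{compare}) with $\tilde v=v$ and averaging gives
\[
\av Y-\av y=(\Gamma_2-\gamma)\big\langle(\hat h_1+\hat h_2)y-(\hat h_1-\hat h_3)z\big\rangle
\le\frac{\Gamma_2-\gamma}{b+\gamma}\av y\le(r-1)\av y .
\]
Hence $g^{(n)}\le r^nm_n[Y]\le r^nm_n[k]$, which completes the proof of Eq.~(\ref{main}).

We turn to the speed of the fluctuations, again with $\Gamma_1\ge\Gamma_2$. The shifted solution $v_\Delta(t)=v(t+\Delta)$ belongs to the history $k_\Delta(t)=k(t+\Delta)$. The difference $v_\Delta-v$ evolves under $A(k)$ with the source $(k_\Delta-k)(0,\,x_\Delta-y_\Delta,\,-\xi z_\Delta)^T$. By Eq.~(\ref{donor}),
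\[
|y(\Delta)-y(0)|\le p\max(1,\xi)\int_{-\infty}^0(U_2+U_3)(0,u)\;|k_\Delta(u)-k(u)|\,du .
\]
Equations (\ref{row}) and (\ref{column}) show that $U_2+U_3$ integrates to at most $1/\beta$ over either time. Since $p\max(1,\xi)/\beta=\av y/\Gamma_*$, Cauchy-Schwarz and Eq.~(\ref{shift}) give
\begin{equation}\label{increment}
\frac{\av{[y(\Delta)-y(0)]^2}}{\av y^2}\le\frac{\av{[k(\Delta)-k(0)]^2}}{\Gamma_*^2}.
\end{equation}

It remains to bound the antibunching that survives at the delay $\Delta$. The function $F=py-z$ satisfies
\[
\dot F=-(\alpha+\beta)F+b(p-d)+k\,[\,p(x-y)+\xi z\,],
\]
so $z\le py$. For $t\ge0$ define
\[
\Psi(t)=e^{-\Gamma_2t}\Big[v(t)+\Gamma_2\,\omega\int_0^ty(u)\,du\Big].
\]
Equations (\ref{donor}) and (\ref{decay}), with $\Gamma_2p\le a$, imply
\[
\dot\Psi-A\Psi\ge e^{-\Gamma_2t}\big(a+b-\Gamma_2(x-y),\ \ b,\ \ \Gamma_2(py-z)\big)^T\ge0 .
\]
After an emission at $t=0$, the difference $v-\tilde v$ solves the homogeneous equation and is initially at most $v(0)=\Psi(0)$. It therefore stays below $\Psi$. Take the second component at $t=\Delta$, multiply by $y(0)$, and average, using $\av{y(0)y(u)}\le\av{y^2}$. The result is
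\[
\av y^2g(\Delta)\ge\av{y(0)y(\Delta)}-\epsilon\av{y^2}
=(1-\epsilon)\av{y^2}-\tfrac12\av{[y(\Delta)-y(0)]^2}.
\]
Here $\epsilon\le1$, and $\av{y^2}\ge\av y^2g(\tau)$ by Eq.~(\ref{holder}). Inserting Eq.~(\ref{increment}) proves Eq.~(\ref{speed}).

For $r=1$ all three bounds are sharp. Because memory is lost uniformly, a rate that is redrawn at rare Poisson times has $y(t)\to y_{k(t)}$, the steady state at the current rate. For delays long compared with the lifetimes but short compared with the redrawing time, $g^{(n)}$ then tends to the familiar quasi-static amplitude $m_n[y_k]$. If the rate takes only two values, one of them zero, then $y_k-q$ is proportional to $k$. This gives equality in Eq.~(\ref{refined}) at any laser power, any $f$, and any prescribed mean and variance of $\Gamma_F$. For $f=0$ it gives equality in Eq.~(\ref{main}) at every order. The on-off intermittency proposed in Ref.~\cite{BDM} is thus, in its slow limit, the process that produces the most bunching for a given relative variance.

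Sharpness is not confined to two-valued rates. For $f=0$ we have $y_c\le pc/\Gamma_2$, with asymptotic equality as $c\to0$. Scaling down a slowly redrawn rate with any distribution therefore gives $g^{(n)}\to m_n[k]$, by dominated convergence. In the same limit, take $\xi\le1$ and $\Delta$ of the order of the redrawing time. Then $\Gamma_*/\av k\to1$, $\epsilon\to0$ and $g(\Delta)\to\av{k(0)k(\Delta)}/\av k^2$, so Eq.~(\ref{speed}) becomes an equality as well.

The constant $r$ is also optimal when $\Gamma_2>\Gamma_1$. Physically, a long-lived donor can store an excitation while transfer is off and release it in a burst. Set $f=\xi=0$, and let $k$ be a square wave of period $T$ and uniformly random phase that spends equal times at $0$ and $K$. Then $m_n[k]=2^{n-1}$. After a long off interval the population of $10$ approaches $p$, whatever the earlier state. At a time $u$ after the rate switches on, the acceptor population is at least that population multiplied by
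\[
\frac{K}{K+\Gamma_1}\big(1-e^{-(K+\Gamma_1)u}\big)e^{-\Gamma_2u}.
\]
Given $r'<r$, choose $a$ and $u_0$ small, and then $K$ and $T$ large, so that the product exceeds $r'a/\Gamma_2$ for $u_0\le u\le2u_0$. The mean number of transfers per period is at most $1+aT/2$, so $\Gamma_2\av y\le a/2+1/T$. For photons spaced by one period it follows that
\[
\frac{g^{(n)}}{m_n[k]}\ge\frac{2u_0}{T}\left(\frac{r'}{1+2/(aT)}\right)^n .
\]
The base can be made arbitrarily close to $r$. No smaller constant can therefore replace $r$ in Eq.~(\ref{main}) for all $n$.

With annihilation, the threshold $\Gamma_1=\Gamma_2$ is exact already at second order. For any $\Gamma_2>\Gamma_1$, take $f=0$, a constant $k$, and $a=k+\Gamma_2-\Gamma_1$. As $\xi\to\infty$ we have $z\le a/(\xi k)\to0$, and an emission resets the pair to $00$. The remaining $2\times2$ block of $A$ has eigenvalues $-\alpha\pm i\Omega$, with $\Omega^2=k(\Gamma_2-\Gamma_1)$, and
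\[
g(\tau)\to1-e^{-\alpha\tau}\Big(\cos\Omega\tau+\frac\alpha\Omega\sin\Omega\tau\Big).
\]
This exceeds one at $\tau=\pi/\Omega$. Thus a constant rate is incapable of bunching, for all laser powers and annihilation strengths, if and only if $\Gamma_1\ge\Gamma_2$.

One might expect fast motion only to average bunching away, so that the quasi-static amplitude $m_2[y_k]$ would itself be an upper bound. This is false for any pair of lifetimes. Take $f=0$ and a baseline rate $1/T$ with $T\ge4/\Gamma_2$. Add rectangular pulses of unit area and width $w\le1/\Gamma_2$, with period $T$ and uniformly random phase. As $w\to0$ the pulses occupy a vanishing fraction of the time, so $m_2[y_k]\to1$. However, from any earlier state the pair can reach $10$ before a pulse, transfer during it, and keep the acceptor excited for a time $1/\Gamma_2$ afterwards. The probability of this has a lower bound $c_0>0$ independent of $w$ and $T$. Since $\Gamma_2\av y\le\av k=2/T$, we get $g(T)\ge c_0^2\Gamma_2T/4$. The true bunching can therefore be arbitrarily large while the quasi-static formula predicts almost none.

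The second-order bound for $r=1$ can be used without calibration. Suppose that the light comes from a Poisson background of rate $B$ and independent pairs with mean count rates $I_i$. Each pair may have its own excitation rate and detection efficiency, constant over the delays of interest, and we suppose that each $g_i$ relaxes to one. The coincidence rate is proportional to
\[
\Big(B+\sum_iI_i\Big)^2+\sum_iI_i^2\,[g_i(\tau)-1].
\]
Its ratio to the long-delay plateau is at most the largest $m_2[\Gamma_F]$ among the pairs, and this remains true after averaging over molecules and positions in the focus. Background, bleached acceptors and static differences between molecules therefore cannot imitate a fluctuating rate.

As an illustration, a peak $20\%$ above the plateau requires molecules whose transfer rate fluctuates with a standard deviation of at least $44\%$ of its mean. If $\kappa^2$ is constant, the Kantorovich inequality $m_2[k]\le(k_{\max}+k_{\min})^2/(4k_{\max}k_{\min})$ turns Eq.~(\ref{main}) into
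\begin{equation}
g(\tau)\le\cosh^2\!\big[3\ln(R_{\max}/R_{\min})\big].
\end{equation}
The same peak then requires $R_{\max}/R_{\min}>1.15$. For an acceptor lifetime of $1$~ns and $\Delta=10$~ns, the correction $\epsilon$ is $5\times10^{-4}$. Any appreciable fall of $g$ from its peak by that delay shows, through Eq.~(\ref{speed}), that the rate changes within $10$~ns.

In summary, we have shown that when the donor lifetime does not exceed the acceptor lifetime, acceptor bunching in the F\"orster model requires a fluctuating transfer rate. This strengthens the explanation proposed in Ref.~\cite{BDM} from a possibility to a necessity within that model, and it supplies sharp lower bounds on the size and speed of the fluctuations for arbitrary stationary motion. For longer-lived donors we have found the optimal rate at which the bound must grow with the order of the correlation.

Our results assume that $\Gamma_F$, together with the annihilation rate proportional to it, is the only parameter that fluctuates on the timescale studied. Fast quenching, dark states and spectral crosstalk must be excluded separately. We have not determined the best prefactor at fixed $n$ when $\Gamma_2>\Gamma_1$, nor treated $n>2$ with annihilation. The moments of $\Gamma_F$ in Eqs.~(\ref{main}) and (\ref{speed}) can be read directly from a molecular dynamics trajectory, so the inequalities offer a way to test simulated DNA or protein motion against measured photon statistics without simulating the photons.

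\end{document}
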